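\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{THM}{Theorem}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\begin{center}
\textbf{\Large A Short Proof of the Demazure Character Formula\\[1mm]
for Generalized Kac--Moody Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
Ishii defined Demazure modules $V_w(\lambda)$ for a generalized Kac--Moody
algebra $\g$, proved that they are spanned by global basis elements, and
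computed their characters. We obtain both theorems from the observation that
$V_w(\lambda)$ is a direct sum of ordinary Demazure modules for the real Levi
subalgebra of $\g$. The argument takes place inside $V(\lambda)$, and needs no
path model, auxiliary Kac--Moody algebra, or diagram automorphism.
\end{quote}

\section{Introduction}
A Demazure module of a symmetrizable Kac--Moody algebra is obtained by applying
all raising operators to an extremal vector of an integrable highest weight
module. Its character is a product of Demazure operators applied to the highest
weight; the geometric proofs of this are due to Kumar (\cite{Kum}) and Mathieu
(\cite{M}). Kashiwara (\cite{Kas}), settling a conjecture of Littelmann
(\cite{Li}), gave a proof by crystals, and showed that a part of the global
basis spans the quantized Demazure module.

For a generalized Kac--Moody algebra $\g$, crystal and global bases were
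constructed by Jeong, Kang and Kashiwara (\cite{JKK}), and a path model by
Joseph and Lamprou (\cite{JL}). Ishii (\cite{I2}) then extended Kashiwara's
results to $\g$. To deal with the infinite strings produced by imaginary simple
roots, he replaces each imaginary simple root by infinitely many real ones. This
gives a Kac--Moody algebra $\tilde{\g}$, to which Kashiwara's theorem applies.
The conclusions are carried back to $\g$ by means of an embedding of path models
(\cite{I1}), a normal form for $w$, two comparison maps between Demazure modules
for $\g$ and $\tilde{\g}$, and the diagram automorphisms of $\tilde{\g}$.

We show that none of these constructions is needed. For an imaginary index $i$,
the operator $f_i$ commutes with every real raising operator. Moreover, it sends
an extremal vector on whose weight $\alpha_i^\vee$ takes the value $1$ to another
extremal vector. Hence each imaginary step in the construction of $V_w(\lambda)$
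only adds some ordinary Demazure modules for the Levi subalgebra
$\g_{re}\subset\g$ of the real simple roots.

We now give the statements. Fix a dominant integral weight $\lambda$. Let
$V(\lambda)$ be the irreducible $U_q(\g)$-module of highest weight $\lambda$,
with crystal basis $B(\lambda)$ and global basis $\{G_\lambda(b)\}$. Let $\W$ be
the monoid generated by the reflections $r_j$ for all real and imaginary indices
$j$ (see \S 2.2). The \textit{steps} of a word $r_{j_n}\cdots r_{j_1}$ are the
integers
\[
m_t:=\alpha_{j_t}^\vee(r_{j_{t-1}}\cdots r_{j_1}\lambda),\qquad 1\le t\le n.
\]
We call the word, and the element $w\in\W$ that it represents,
\textit{admissible} if
\begin{equation}\label{adm}
m_t=1\quad\text{whenever $j_t$ is imaginary.}
\end{equation}
This is the hypothesis of \cite{I2}. For admissible $w$, the Demazure module is
$V_w(\lambda):=U_q^+(\g)V(\lambda)_{w\lambda}$.

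\begin{THM}[{\cite[Theorem 3]{I2}}]\label{thm1}
If $w\in\W$ is admissible, then
\[
V_w(\lambda)=\bigoplus_{b\in B_w(\lambda)}\mathbb{C}(q)G_\lambda(b)
\]
for some subset $B_w(\lambda)$ of $B(\lambda)$.
\end{THM}

By a \textit{block expression} of $w$ we mean a reduced expression
\begin{equation}\label{block}
w=w_k r_{i_k}^{a_k}\cdots w_1 r_{i_1}^{a_1}w_0,
\end{equation}
in which $w_0,\dots,w_k$ are words in real reflections, $a_1,\dots,a_k\ge1$, and
$i_1,\dots,i_k$ are distinct imaginary indices. Every Demazure module comes from
an admissible element that has a block expression (Lemma \ref{exist}). For a
real index $j$, an imaginary index $i$ and $a\ge1$, define operators on
$\mathbb{Z}[P]$ by
\[
\D_j(e^\mu):=\frac{e^\mu-e^{r_j\mu-\alpha_j}}{1-e^{-\alpha_j}},\qquad
\D_i^{(a)}(e^\mu):=
\begin{cases}
e^\mu&\text{if }\alpha_i^\vee(\mu)=0,\\
\sum_{n=0}^a e^{\mu-n\alpha_i}&\text{if }\alpha_i^\vee(\mu)\neq0.
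\end{cases}
\]
For a reduced word $v=r_{j_l}\cdots r_{j_1}$ in real reflections, put
$\D_v:=\D_{j_l}\cdots\D_{j_1}$.

\begin{THM}[{cf.\ \cite[Theorem 4]{I2}}]\label{thm2}
If $w\in\W$ is admissible and (\ref{block}) is any block expression of $w$, then
\[
\ch V_w(\lambda)=\D_{w_k}\D_{i_k}^{(a_k)}\cdots
\D_{w_1}\D_{i_1}^{(a_1)}\D_{w_0}(e^\lambda).
\]
\end{THM}

In \cite{I2} this formula is stated for \textit{minimal dominant reduced
expressions}. These are particular block expressions, so Theorem \ref{thm2}
contains that statement.

Apart from standard facts on Weyl groups, we quote the basic properties of
$V(\lambda)$ from \cite{JKK}, and Kashiwara's theorem for the ordinary
Kac--Moody algebra $\g_{re}$. Both are also inputs to \cite{I2}. No result of
\cite{I1,I2,JL} is used. The closest precedent for our decomposition is
\cite[Lemma 4.4.1]{I2}, where $V_w(\lambda)$ is decomposed over
$U_q^+(\g_{re})$ in order to define the comparison maps. Our point is that
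ordinary Demazure summands can be produced directly, and that they already yield
both theorems. Other borrowed ideas are credited where they occur.

Section 2 fixes the notation and states the quoted results. Section 3 studies
extremal weights and establishes the decomposition. Section 4 deduces Theorems
\ref{thm1} and \ref{thm2}.

\section{Preliminaries}
\subsection{Generalized Kac--Moody algebras}
Our setting is that of \cite{JKK,I2}, with scalars extended to $\mathbb{C}(q)$.
The index set $I$ is finite or countable, and $(a_{ij})_{i,j\in I}$ is a
symmetrizable integer matrix with $a_{ii}\in\{2,0,-2,-4,\dots\}$ and
$a_{ij}\le0$ for $i\ne j$. We write $I^{re}$ for the set of \textit{real} indices
($a_{ii}=2$) and $I^{im}$ for the set of \textit{imaginary} ones ($a_{ii}\le0$).
The simple roots $\alpha_i$ are linearly independent elements of the weight
lattice $P$, and the simple coroots satisfy $\alpha_i^\vee(\alpha_j)=a_{ij}$.
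Put $Q^+:=\sum_{i\in I}\mathbb{Z}_{\ge0}\alpha_i$ and
$Q_{re}:=\sum_{j\in I^{re}}\mathbb{Z}\alpha_j$. Then
\begin{equation}\label{neg}
\alpha_i^\vee(\gamma)\le0\qquad\text{for } i\in I^{im},\ \gamma\in Q^+.
\end{equation}

The algebra $U_q(\g)$ has generators $e_i,f_i$ ($i\in I$) and $q^h$, and
$U^+:=U_q^+(\g)$ is generated by the $e_i$. The relations that we use explicitly
are the following: $[e_i,f_j]=0$ for $i\neq j$; the commutator $[e_i,f_i]$ acts
by a scalar on each weight space; and $[f_i,f_j]=0$ if $a_{ij}=0$.

Write $V:=V(\lambda)$, with highest weight vector $u_\lambda$ and weight spaces
$V_\mu$. A \textit{weight} will always mean a $\mu$ with $V_\mu\neq0$. We need
the following facts (\cite[Proposition 2.4, Lemma 2.5, Corollary 3.8,
Lemma 4.1]{JKK}).
\begin{itemize}
\item[(V1)] For $j\in I^{re}$, the space $V$ is a direct sum of
finite-dimensional irreducible modules over the copy of $U_q(\mathfrak{sl}_2)$
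attached to $j$.
\item[(V2)] For $i\in I^{im}$ and a weight $\mu$, we have
$\alpha_i^\vee(\mu)\ge0$. On $V_\mu$, the operator $f_i$ is zero if
$\alpha_i^\vee(\mu)=0$, and is injective otherwise.
\item[(V3)] Let $j\in I$ and $n\ge1$. If $u$ is a weight vector with $e_ju=0$
and $f_j^nu\ne0$, then $e_jf_j^nu$ is a nonzero multiple of $f_j^{n-1}u$.
\end{itemize}

Let $\tilde f_j$, $j\in I$, be the Kashiwara operators; $\tilde f_j$ depends
only on the action of $e_j$, $f_j$ and on the weight grading. The crystal lattice
$L$ is spanned, over the ring of rational functions regular at $q=0$, by the
vectors $\tilde f_{j_n}\cdots\tilde f_{j_1}u_\lambda$. The nonzero classes of
these vectors in $L/qL$ form $B(\lambda)$. Let $V^{\mathbf A}$ be the
$\mathbb{C}[q,q^{-1}]$-span of the vectors
$f_{j_n}^{(p_n)}\cdots f_{j_1}^{(p_1)}u_\lambda$, where $f_j^{(p)}$ is the divided
power for real $j$ and the ordinary power for imaginary $j$. The bar involution
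of $V$ fixes $u_\lambda$, commutes with all $f_j$, and sends $q$ to $q^{-1}$. The
global basis is given by the following statement (\cite[Theorem 9.3]{JKK}; see
also \cite[\S 3]{KKKS}).
\begin{itemize}
\item[(G)] Reduction modulo $qL$ is a $\mathbb{C}$-linear bijection from
$\{x\in V^{\mathbf A}\cap L\mid\bar x=x\}$ onto $L/qL$. If $G_\lambda$ denotes its
inverse, then $\{G_\lambda(b)\}_{b\in B(\lambda)}$ is a basis of $V$ consisting of
weight vectors.
\end{itemize}

\subsection{The monoid $\W$}
For $j\in I$, set $r_j\mu:=\mu-\alpha_j^\vee(\mu)\alpha_j$. The $r_j$ with
$j\in I^{re}$ generate the Weyl group $\W_{re}$. Let $\Delta_{re}\subset Q_{re}$
be the set of real roots, and $\Delta_{re}^+$ the set of positive ones. For
$\beta=v\alpha_j\in\Delta_{re}$, with $v\in\W_{re}$, put
$\beta^\vee:=v\alpha_j^\vee$ and $r_\beta:=vr_jv^{-1}$. If $\beta$ is supported on
$J\subset I^{re}$, one can choose $j\in J$ and $v$ in the subgroup generated by
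the reflections indexed by $J$ (see \cite[\S 5.1]{Kac}). By (V1), weight
multiplicities are $\W_{re}$-invariant, and
\begin{equation}\label{up}
\text{$\mu+\beta$ is a weight if $\mu$ is a weight, $\beta\in\Delta_{re}$, and
$\beta^\vee(\mu)<0$.}
\end{equation}

The monoid $\W$, introduced in \cite{I1}, has generators $r_j$, $j\in I$. Its
relations are the Coxeter relations of $\W_{re}$, together with $r_ir_j=r_jr_i$
for $i\in I^{im}$, $j\in I$ with $a_{ij}=0$. It acts on $P$ by the formula above.
The length $\ell(w)$ is the least number of letters in a word for $w$, and a word
with that many letters is \textit{reduced}. No relation changes the step at an
imaginary letter, because $\alpha_i^\vee\circ r_j=\alpha_i^\vee$ when $a_{ij}=0$.
Thus all words for an admissible element satisfy (\ref{adm}).

\subsection{Demazure modules for the real Levi subalgebra}
Let $U_{re}=U_q(\g_{re})$ be generated by the $q^h$ and the $e_j,f_j$ with
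$j\in I^{re}$, and let $U_{re}^+$ be generated by these $e_j$. Suppose that
$\eta\in P$ satisfies $\alpha_j^\vee(\eta)\ge0$ for all $j\in I^{re}$. Let
$V^{re}(\eta)$ be the irreducible $U_{re}$-module with highest weight vector
$u_\eta$ of weight $\eta$. It is the only integrable highest weight
$U_{re}$-module of highest weight $\eta$ (\cite[Proposition 2.2]{JKK}). For
$v\in\W_{re}$, put $V_v^{re}(\eta):=U_{re}^+V^{re}(\eta)_{v\eta}$.

\begin{thm}[{Kashiwara \cite[\S\S 3.2, 3.3]{Kas}}]\label{kas}
For a reduced expression $v=r_{j_l}\cdots r_{j_1}$ in $\W_{re}$, the following
hold, where $n_1,\dots,n_l$ run over $\mathbb{Z}_{\ge0}$.
\begin{itemize}
\item[(a)] $V_v^{re}(\eta)$ is spanned by the vectors
$f_{j_l}^{n_l}\cdots f_{j_1}^{n_1}u_\eta$.
\item[(b)] $V_v^{re}(\eta)$ is spanned by the global basis elements indexed by
the nonzero classes of the vectors
$\tilde f_{j_l}^{n_l}\cdots\tilde f_{j_1}^{n_1}u_\eta$.
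\item[(c)] $\ch V_v^{re}(\eta)=\D_{j_l}\cdots\D_{j_1}(e^\eta)$.
\end{itemize}
\end{thm}

The statement involves only the indices $j_1,\dots,j_l$, so it does not matter
whether $I^{re}$ is finite. If $j\in I^{re}$ and $v'$ is the longer of $v$ and
$r_jv$, then
\begin{equation}\label{rec}
\sum_{n\ge0}f_j^nV_v^{re}(\eta)=V_{v'}^{re}(\eta),\qquad
\ch V_{v'}^{re}(\eta)=\D_j\ch V_v^{re}(\eta).
\end{equation}
For $v'=r_jv$ this is immediate from (a) and (c). For $v'=v$, choose a reduced
expression with $j_l=j$ and use $\D_j^2=\D_j$.

\section{Demazure modules for generalized Kac--Moody algebras}
For a weight $\mu$ of $V$, set
\[
N(\mu):=U^+V_\mu,\qquad N_{re}(\mu):=U_{re}^+V_\mu.
\]
Thus $V_w(\lambda)=N(w\lambda)$.

\subsection{Extremal weights}
Our first lemma refines the argument of \cite[Proposition 2.4]{JKK}.

\begin{lem}\label{front}
Let $i\in I^{im}$, and let $\nu\in\mu+Q_{re}$ for some weight $\mu$. Then
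\[
V_{\nu-\alpha_i}=0\ \text{ if }\alpha_i^\vee(\nu)\le0,\qquad
V_{\nu-\alpha_i}=f_iV_\nu\ \text{ if }\alpha_i^\vee(\nu)=1.
\]
\end{lem}
\pf
The space $V_{\nu-\alpha_i}$ is spanned by monomials in the $f_j$ applied to
$u_\lambda$. Each of them contains $f_i$, since $\alpha_i$ has positive
coefficient in $\lambda-\nu+\alpha_i$. Write a nonzero one as
$z=f_{j_p}\cdots f_{j_1}f_iy$, where $y$ has weight $\xi$. Since $f_iy\ne0$, (V2)
gives $\alpha_i^\vee(\xi)\ge1$. Hence, by (\ref{neg}),
\[
\alpha_i^\vee(\nu)=\alpha_i^\vee(\xi)-a_{ij_1}-\dots-a_{ij_p}\ge1.
\]
This proves the first assertion. If $\alpha_i^\vee(\nu)=1$, then all the
$a_{ij_t}$ vanish, and so $z=f_if_{j_p}\cdots f_{j_1}y\in f_iV_\nu$.
\qed

\begin{define}
A weight $\mu$ is called extremal if $\dim V_\mu=1$ and, for every
$\beta\in\Delta_{re}$, at least one of $\mu+\beta$, $\mu-\beta$ is not a weight.
\end{define}

Clearly $\lambda$ is extremal, and the set of extremal weights is stable under
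$\W_{re}$.

\begin{lem}\label{ext}
Let $\mu$ be an extremal weight.
\begin{itemize}
\item[(1)] If $j\in I^{re}$ and $\alpha_j^\vee(\mu)\ge0$, then $e_jV_\mu=0$.
\item[(2)] If $i\in I^{im}$ and $\alpha_i^\vee(\mu)=1$, then $\mu-\alpha_i$ is
extremal and $V_{\mu-\alpha_i}=f_iV_\mu$.
\end{itemize}
In particular, $w\lambda$ is extremal for every admissible $w$.
\end{lem}
\pf
(1) Otherwise $\mu+\alpha_j$ is a weight with $\alpha_j^\vee(\mu+\alpha_j)\ge2$.
Then $\mu-\alpha_j$ is also a weight by (V1), a contradiction.

(2) By Lemma \ref{front} and (V2), the space $V_{\mu-\alpha_i}=f_iV_\mu$ is a
line. Let $\beta\in\Delta_{re}^+$, so that $\alpha_i^\vee(\beta)\le0$. If
$\alpha_i^\vee(\beta)<0$, then Lemma \ref{front} gives $V_{\mu+\beta-\alpha_i}=0$.
If $\alpha_i^\vee(\beta)=0$, it gives $V_{\mu\pm\beta-\alpha_i}=f_iV_{\mu\pm\beta}$,
and one of these two spaces is zero because $\mu$ is extremal.
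\qed

Next we identify $N_{re}(\nu)$ with an ordinary Demazure module. As in
\cite[\S 4.6]{I2}, global basis elements are recognized by means of (G).

\begin{lem}\label{real}
Let $\nu$ be an extremal weight.
\begin{itemize}
\item[(1)] $N_{re}(\nu)$ is spanned by elements of the global basis of $V$.
\item[(2)] For each $j\in I^{re}$ there is $\nu'\in\{\nu,r_j\nu\}$ such that
\[
\sum_{n\ge0}f_j^nN_{re}(\nu)=N_{re}(\nu'),\qquad
\ch N_{re}(\nu')=\D_j\ch N_{re}(\nu).
\]
\end{itemize}
\end{lem}
\pf
Choose $\eta\in\W_{re}\nu$ with $\lambda-\eta$ of least height, and write
$\nu=v\eta$. Then $\eta$ is extremal and $\alpha_j^\vee(\eta)\ge0$ for all real
$j$. Being a line, $V_\eta$ is spanned by a global basis element $y$, and all
real $e_j$ kill $y$ by Lemma \ref{ext}(1). By (V1), we therefore have an
embedding of $U_{re}$-modules
\[
\iota:V^{re}(\eta)\hookrightarrow V,\qquad u_\eta\mapsto y.
\]
For each $x\in\W_{re}$, it maps the line $V^{re}(\eta)_{x\eta}$ onto the line
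$V_{x\eta}$, and hence $V_x^{re}(\eta)$ onto $N_{re}(x\eta)$. So (2) follows from
(\ref{rec}).

The map $\iota$ commutes with $f_j^{(n)}$ and $\tilde f_j$ for real $j$. Since
$\bar y=y$, it also commutes with the bar involutions. Furthermore,
$y\in V^{\mathbf A}\cap L$ and $y+qL\in B(\lambda)$. Hence $\iota$ sends the
integral form of $V^{re}(\eta)$ into $V^{\mathbf A}$, its crystal lattice into $L$,
and its crystal basis into $B(\lambda)\cup\{0\}$. By (G), the image of a global
basis element of $V^{re}(\eta)$ is thus $G_\lambda(b)$ for some
$b\in B(\lambda)\cup\{0\}$, and $b\ne0$ because $\iota$ is injective. Now (1)
follows from Theorem \ref{kas}(b).
\qed

\subsection{Reduced expressions}
The next lemma is proved by the usual exchange argument for Weyl groups, with
Lemma \ref{front} taking care of the imaginary letters. Related properties of
$\W$ appear in \cite[\S 2.2]{JL} and \cite[\S 2.2]{I1}.

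\begin{lem}\label{pos}
All steps of a reduced admissible word are nonnegative.
\end{lem}
\pf
We claim that if $w$ is an admissible word with $n$ letters,
$\beta\in\Delta_{re}^+$, and $\beta^\vee(w\lambda)<0$, then $\ell(r_\beta w)<n$.
This suffices: a negative step $m_t$ can only occur at a real letter, and the
claim for $r_{j_{t-1}}\cdots r_{j_1}$ and $\beta=\alpha_{j_t}$ would shorten the
word.

We use induction on $n$. Since $\lambda$ is dominant, $n>0$; write $w=r_jw'$.
Suppose that $j$ is real. If $\beta=\alpha_j$, then $r_\beta w=w'$. Otherwise
$\beta':=r_j\beta$ is positive and $r_\beta w=r_jr_{\beta'}w'$, and the induction
hypothesis applies to $w'$ and $\beta'$.

Suppose that $j$ is imaginary, so that $\alpha_j^\vee(w'\lambda)=1$. By
(\ref{up}), $w\lambda+\beta=(w'\lambda+\beta)-\alpha_j$ is a weight. Lemma
\ref{front} and (\ref{neg}) then force $\alpha_j^\vee(\beta)=0$. Thus
$a_{jp}=a_{pj}=0$ for all $p$ in the support of $\beta$. It follows that
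$r_\beta w=r_jr_\beta w'$ in $\W$ and that
$\beta^\vee(w'\lambda)=\beta^\vee(w\lambda)<0$. The induction hypothesis applies
to $w'$ and $\beta$.
\qed

The regrouping in the following proof is that of \cite[Lemma 4.2.1]{I2}.

\begin{lem}\label{exist}
For each admissible $w$ there is an admissible $w'$ that has a block expression
and satisfies $w'\lambda=w\lambda$.
\end{lem}
\pf
Take a shortest admissible word $r_{j_n}\cdots r_{j_1}$ sending $\lambda$ to
$w\lambda$. It is reduced, and no step is zero, since such a letter could be
deleted. By Lemma \ref{pos}, all steps are positive. If $j_s=j_t=i\in I^{im}$
with $s<t$, then
\[
0=m_s-m_t=\sum_{s\le p<t}m_p\,a_{ij_p},
\]
so $a_{ij_p}=0$ for $s\le p<t$. Hence $r_i$ commutes with all letters between its
first and last occurrences, and we can slide all its occurrences next to the
first one. This does not break up a block of any other letter. Doing so for each
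imaginary index in turn gives a block expression.
\qed

\subsection{Decomposition of Demazure modules}
The following commutation argument is standard for real $j$
(cf.\ \cite[\S 3.2]{Kas}), and works equally well for imaginary $j$.

\begin{lem}\label{comm}
Let $j\in I$ and $m\ge0$, and let $u\in V$ be a weight vector with $e_ju=0$ and
$f_j^mu\ne0$. Then
\[
U^+f_j^mu=\sum_{n=0}^mf_j^nU^+u.
\]
If $f_j^{m+1}u=0$, the sum may be extended over all $n\ge0$.
\end{lem}
\pf
For a subspace $E$ spanned by weight vectors, put $T(E):=E+f_jE$. If $x\in U^+$
and $y$ is a weight vector, then $xf_jy-f_jxy\in U^+y$. Therefore
$U^+T(E)=T(U^+E)$. Iterating this, we get
\[
\sum_{n=0}^lU^+f_j^nu=\sum_{n=0}^lf_j^nU^+u\qquad\text{for all }l\ge0.
\]
By (V3), the left-hand side equals $U^+f_j^mu$ for $l=m$, and for every $l\ge m$
if $f_j^{m+1}u=0$.
\qed

The \textit{degree} of a weight $\nu$ is the family of coefficients of the
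imaginary simple roots in $\lambda-\nu$. The action of $U_{re}$ preserves degrees,
so spaces $N_{re}(\nu)$ of different degrees are linearly independent. We call a
subspace of $V$ \textit{split} if it has the form
\begin{equation}\label{split}
\bigoplus_{\nu\in S}N_{re}(\nu),
\end{equation}
where $S$ is a finite set of extremal weights of pairwise distinct degrees.

\begin{prop}\label{step}
Let $\mu$ be an extremal weight such that $N(\mu)$ is split.
\begin{itemize}
\item[(1)] Let $j\in I^{re}$ and $\alpha_j^\vee(\mu)\ge0$. Then $N(r_j\mu)$ is
split, and
\[
N(r_j\mu)=\sum_{n\ge0}f_j^nN(\mu),\qquad \ch N(r_j\mu)=\D_j\ch N(\mu).
\]
\item[(2)] Let $i\in I^{im}$ and $a\ge1$. Suppose that $\alpha_i$ does not occur
in $\lambda-\mu$, and that $\alpha_i^\vee(\mu-p\alpha_i)=1$ for $0\le p<a$. Then
$N(\mu-a\alpha_i)$ is split, and
\[
N(\mu-a\alpha_i)=\bigoplus_{n=0}^af_i^nN(\mu),\qquad
\ch N(\mu-a\alpha_i)=\D_i^{(a)}\ch N(\mu).
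\]
\end{itemize}
\end{prop}
\pf
Let $u$ span $V_\mu$, and write $N(\mu)=U^+u$ in the form (\ref{split}).

(1) Put $m:=\alpha_j^\vee(\mu)$. By Lemma \ref{ext}(1) we have $e_ju=0$. So
$f_j^mu$ spans $V_{r_j\mu}$ and $f_j^{m+1}u=0$. Lemmas \ref{comm} and
\ref{real}(2) give
\[
N(r_j\mu)=\sum_{n\ge0}f_j^nN(\mu)=\sum_{\nu\in S}N_{re}(\nu').
\]
Each $\nu'$ is extremal and has the same degree as $\nu$. Hence this space is
split, and its character is
$\sum_{\nu\in S}\D_j\ch N_{re}(\nu)=\D_j\ch N(\mu)$.

(2) Since $\mu+\alpha_i\notin\lambda-Q^+$, we have $e_iu=0$. By Lemma
\ref{ext}(2), $f_i^au$ spans $V_{\mu-a\alpha_i}$. So Lemma \ref{comm} gives
$N(\mu-a\alpha_i)=\sum_{n=0}^af_i^nN(\mu)$.

Every weight $\xi$ of $N(\mu)$ lies in $(\mu+Q^+)\cap(\lambda-Q^+)$. Thus
$\alpha_i$ does not occur in $\lambda-\xi$, which shows that the sum over $n$ is
direct. Also, $\alpha_i^\vee(\xi)\in\{0,1\}$ by (\ref{neg}) and (V2). For $n\ge1$,
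the same two facts show that $f_i^n$ is zero on $V_\xi$ if $\alpha_i^\vee(\xi)=0$,
and is injective on $V_\xi$ otherwise. This is the character formula.

Finally, let $\nu\in S$ and $1\le n\le a$. As $f_i$ commutes with $U_{re}^+$, we
have
\[
f_i^nN_{re}(\nu)=U_{re}^+f_i^nV_\nu.
\]
This is zero if $\alpha_i^\vee(\nu)=0$. Otherwise
$\alpha_i^\vee(\nu)=1=\alpha_i^\vee(\mu)$, so $\alpha_i^\vee(\nu-p\alpha_i)=1$ for
$0\le p<a$. Applying Lemma \ref{ext}(2) $n$ times, we see that $\nu-n\alpha_i$ is
extremal and that $f_i^nN_{re}(\nu)=N_{re}(\nu-n\alpha_i)$. Therefore
$N(\mu-a\alpha_i)$ is the sum of the spaces $N_{re}(\xi)$ for $\xi$ in
\[
S\cup\{\nu-n\alpha_i\mid\nu\in S,\ \alpha_i^\vee(\nu)=1,\ 1\le n\le a\}.
\]
These weights have distinct degrees, because the degrees of the elements of $S$
are distinct and have $i$-component zero.
\qed

\section{Proofs of main results}
\subsection{Proof of Theorem \ref{thm1}}
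By Lemma \ref{exist}, we may assume that $w$ has a block expression
(\ref{block}). Start from the split space $N(\lambda)=V_\lambda=N_{re}(\lambda)$,
and read (\ref{block}) from right to left. All the weights reached are extremal,
by Lemma \ref{ext}. At a real letter, Proposition \ref{step}(1) applies by Lemma
\ref{pos}. At a block $r_{i_s}^{a_s}$, Proposition \ref{step}(2) applies, because
$i_s$ has not appeared before and the word satisfies (\ref{adm}). Hence
$V_w(\lambda)=N(w\lambda)$ is split. By Lemma \ref{real}(1), each of its summands
is spanned by global basis elements, and therefore so is $V_w(\lambda)$.
\qed

\subsection{Proof of Theorem \ref{thm2}}
Run the same induction along the given block expression. The initial character
is $e^\lambda$. By Proposition \ref{step}, each real letter $r_j$ applies $\D_j$
to the character, and each block $r_{i_s}^{a_s}$ applies $\D_{i_s}^{(a_s)}$. The
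result is the asserted formula.
\qed

\begin{rem}
\normalfont
The induction also recovers the description of $B_w(\lambda)$ in
\cite[\S 4.5]{I2}. Let $B'\subset B(\lambda)$ index the global basis elements that
span $N(\mu)$. In Proposition \ref{step}(1), the set $B'$ is replaced by
$\bigcup_{n\ge0}\tilde f_j^nB'\setminus\{0\}$; this follows from Theorem
\ref{kas}(b), since $\iota$ commutes with $\tilde f_j$. For imaginary $i$ we have
$\tilde f_i=f_i$ (\cite[\S 4]{JKK}), so (G) gives
$f_iG_\lambda(b)=G_\lambda(\tilde f_ib)$. Thus in Proposition \ref{step}(2), the
set $B'$ is replaced by $\bigcup_{n=0}^a\tilde f_i^nB'\setminus\{0\}$.
Consequently, $B_w(\lambda)$ consists of the nonzero classes of the vectors
obtained from $u_\lambda$ by reading (\ref{block}) from right to left, with any
power of $\tilde f_j$ for each real letter $r_j$, and a power $\tilde f_{i_s}^n$,
$0\le n\le a_s$, for each block $r_{i_s}^{a_s}$.
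\end{rem}

\end{document}
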